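\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ig{\Delta_G}
\newcommand\diam{\mathrm{diam}}
\newcommand\F{\mathbb{F}}
\newcommand\U{\mathrm{U}}
\newcommand\SU{\mathrm{SU}}
\newcommand\PGU{\mathrm{PGU}}
\newcommand\tr{\mathrm{tr}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cO{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Intersection graphs of diameter 5]{Infinitely many finite simple groups have an intersection graph of diameter 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ig$ be the intersection graph of the proper nontrivial subgroups of a finite simple group $G$. Freedman asked which unitary groups $\U_n(q)$, with $n$ an odd prime, satisfy $\diam(\ig)=5$, and gave the example $\U_7(2)$. We prove that the diameter is $5$ whenever $n\ge7$ and $q\not\equiv0,\pm1\pmod n$, and we give an exact criterion when $n\ge5$ and $q\equiv-1\pmod n$. Together with results in dimensions $3$ and $5$, this answers the question for all but finitely many groups outside the family with $n\ge5$ and $q\equiv0,1\pmod n$.
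\end{abstract}

\maketitle

\section{Introduction}

The \emph{intersection graph} $\ig$ of a finite group $G$ has a vertex for each subgroup other than $1$ and $G$, and two vertices are adjacent when they share a non-identity element. Adjacency, distance and diameter in this graph are denoted by $S_1\sim S_2$, $d(S_1,S_2)$ and $\diam(\ig)$.

The graph goes back to Cs\'ak\'any and Poll\'ak \cite{csakany}. For a non-abelian simple group $G$, it is connected by a theorem of Shen \cite{shen}, and bounds on its diameter were obtained by Herzog, Longobardi and Maj \cite{herzog} and by Ma \cite{ma}. Freedman \cite{freedman} then gave the bound $5$. He showed that it is attained by the baby monster and by $\U_7(2)$, and that the other candidates are the groups $\U_n(q)$ with $n$ an odd prime. One case has since been amended. The monster turned out to have a maximal subgroup of shape $59{:}29$ \cite{dlpp}, and its graph has diameter $5$ or $6$ \cite[Proposition 3.10]{freedmannc}. Lee and Rekv\'enyi \cite{lee} constructed alternating groups, and a non-simple group, whose graphs have diameter $4$.

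To our knowledge, the two monsters and $\U_7(2)$ are the only simple groups previously known to satisfy $\diam(\ig)>4$. The classification of the unitary groups with $\diam(\ig)=5$ was posed as a problem in \cite{freedman}. Our main theorem shows that there are infinitely many in every prime dimension other than $2$ and $3$. The proofs require no new computer calculations.

\begin{thm}\label{thm:main}
Let $G=\U_n(q)$, with $n\ge5$ a prime and $q$ a prime power.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item If $n\ge7$ and $q\not\equiv0,\pm1\pmod n$, then $\diam(\ig)=5$.
\item If $q\equiv-1\pmod n$, then $\diam(\ig)=5$ if and only if $\frac{q^n+1}{n(q+1)}$ is not a power of $2n+1$.
\item If $n=5$, $q\equiv\pm2\pmod 5$ and $q$ is sufficiently large, then $\diam(\ig)=5$.
\end{enumerate}
\end{thm}

In dimension $3$ the answer is the opposite one.

\begin{thm}\label{thm:three}
Let $G=\U_3(q)$, with $q>2$. If $q\not\equiv2\pmod3$, or if $q$ is sufficiently large, then $\diam(\ig)\le4$.
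\end{thm}

\begin{rem}
The number in Theorem \ref{thm:main}(ii) can be a power of $2n+1$ only if $q$ and $2n+1$ are both prime (see Proposition \ref{prop:unique}). We know of no case where it is.
\end{rem}

\begin{rem}
Let $G$ be one of the groups of diameter $5$ in Theorem \ref{thm:main}. By \cite[Lemma 2.3 and Theorem 1.7]{freedmannc}, the non-generating graph of $G$ has diameter exactly $4$, and the non-commuting, non-generating graph has diameter at least $4$. Thus infinitely many simple groups have the latter property, which answers a question in \cite[Remark 1.2]{freedmannc}.
\end{rem}

We do not obtain the whole classification. It remains open for $n\ge5$ and $q\equiv0,1\pmod n$, where the average number of common fixed points that we estimate below is too large for our argument. It also remains open for the finitely many groups omitted by the words ``sufficiently large'', for which we give no explicit bound.

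\section{Proof of Theorem \ref{thm:main}}

The following notation applies to every simple group $G=\U_n(q)$ with $n$ an odd prime. Write $q=p^f$ with $p$ prime, and set
\[
m:=(n,q+1),\qquad t:=\frac{q^n+1}{m(q+1)}.
\]
We take the natural module to be the $\F_{q^2}$-space $V:=\F_{q^{2n}}$, with the form $(u,v):=\mathrm{Tr}_{V/\F_{q^2}}(u\bar v)$, where $\bar v:=v^{q^n}$. A \emph{point} is a one-dimensional subspace. The group $\hat T:=\{\tau\in V\mid\tau\bar\tau=1\}$ acts by multiplication. The map $\sigma\colon v\mapsto v^{q^2}$ lies in $\SU_n(q)$ and has characteristic polynomial $X^n-1$; we also write $\sigma$ for its image in $G$. Let $T$ be the image in $G$ of $\hat T\cap\SU_n(q)$, and let $M:=N_G(T)=T{:}\langle\sigma\rangle$.

We recall some standard properties of Singer subgroups (see \cite{hestenes}). The group $T$ is a cyclic Hall subgroup of order $t$, and $q$ has order $2n$ modulo each prime divisor of $t$. Each non-identity element of $T$ is irreducible on $V$ and has centraliser $T$. Thus $M$ is a Frobenius group, with $t$ subgroups of order $n$, all conjugate to $\langle\sigma\rangle$. Every irreducible cyclic subgroup of $G$ is conjugate into $T$.

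Put $M^g:=gMg^{-1}$. We say that a proper subgroup of $G$ \emph{links} two subgroups if it intersects each of them nontrivially. As in the treatment of the baby monster in \cite{freedman}, we will show by counting that there is a $g$ for which nothing links $M$ and $M^g$.

\begin{prop}\label{prop:ordern}
If $H$ is a maximal subgroup of $G$ with $H\cap M\ne1$, then $n$ divides $|H\cap M|$.
\end{prop}

\begin{proof}
Otherwise $H\cap M\le T$. Distinct conjugates of $T$ intersect trivially, and $H\not\le T$, so $H$ is a Frobenius group with complement $H\cap M$. Its kernel is nilpotent. Hence some $\tau\in T$ of prime order $r>2n$ acts fixed-point-freely on an elementary abelian subgroup $A\ne1$ of $G$. As $\tau$ is irreducible, $p\nmid|A|$.

Let $\hat A$ be the preimage of $A$ in $\SU_n(q)$. A $\tau$-invariant abelian subgroup of $\hat A$ has at most $n<r$ weight spaces over $\overline{\F}_q$. Thus $\tau$ fixes each of them and centralises the subgroup, which therefore consists of scalars. So $\hat A$ is nilpotent of class $2$ with scalar centre, and its irreducible constituents on $V\otimes\overline{\F}_q$ all have degree $|A|^{1/2}$. This gives $|A|=n^2$. But $r$ divides $|A|-1$ and $r>n+1$, a contradiction.
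\end{proof}

\begin{prop}\label{prop:unique}
Let $n\ge5$. If $t$ is a power of $2n+1$, then $q$ and $2n+1$ are prime. Otherwise, $T$ has a subgroup $R$ of prime order that lies in no maximal subgroup of $G$ other than $M$.
\end{prop}

\begin{proof}
Every prime divisor of $t$ is congruent to $1$ modulo $2n$. By Zsigmondy's theorem, $p^{2fn}-1$ has a primitive prime divisor. Any such prime divides $t$ and is at least $2fn+1$, and if $f=1$, then every prime divisor of $t$ is of this kind. The first claim follows. Moreover, if $t$ is not a power of $2n+1$, then we can choose such a prime $r>2n+1$. Let $R\le T$ have order $r$.

We apply \cite[Theorem 2.2]{gm}, which is deduced from \cite{gpps}. Since $r>2n+1$ and $n$ is odd, it shows that a subgroup of $\SU_n(q)$ of order divisible by $r$ is either $\SU_n(q)$, or preserves an extension field structure on $V$, or normalises $\mathrm{GL}_n(p^b)$ for a proper divisor $b$ of $2f$. The choice of $r$ excludes the last case. As $n$ is prime, an overgroup of $R$ of the second kind lies in $M$.
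\end{proof}

\begin{prop}\label{prop:arith}
Suppose that $n\ge5$, $m=1$ and $t$ is a power of $2n+1$. Then $(n,q)=(5,2)$.
\end{prop}

\begin{proof}
Let $r:=2n+1$, $x:=-q$ and $A_j:=(x^j-1)/(x-1)$, so that $t=A_n=r^k$ for some $k$. Ljunggren \cite{ljunggren} proved that if $|x|>1$ and $j>2$, then $A_j$ is a square only for $(x,j)=(3,5)$ and $(7,4)$. Hence $k$ is odd, and $t\equiv r\equiv3\pmod4$.

If $q=2$, then $2$ is a non-square modulo $r$. So $r\equiv3\pmod8$ and $n\equiv1\pmod4$, whence $r^k=(2^n+1)/3\equiv1\pmod5$. As $k$ is odd, $r\equiv1\pmod 5$, and $n=5$.

Otherwise $q$ is odd, and $A_n\equiv3\pmod4$ forces $x\equiv1\pmod4$. For such $x$, Terjanian's lemma \cite{terjanian} gives the equality of Jacobi symbols $(A_j/A_n)=(j/n)$ for all odd $j>0$ prime to $n$. Thus $(A_j/r)=(j/n)$. This holds for even $j$ too, since $A_j$ modulo $r$ depends only on $j$ modulo $n$. As $A_{2j}=(1+x^j)A_j$, the symbols $((1+x^j)/r)$ for $1\le j<n$ are all equal. However, $1,x,\dots,x^{n-1}$ are the nonzero squares modulo $r$, and the sum of $((1+z)/r)$ over these squares $z$ is $-1$. Hence $n-1\le2$, a contradiction.
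\end{proof}

Let $\cH$ be a conjugacy class of maximal subgroups of $G$, let $\nu(\cH)$ be the number of its members that contain $\sigma$, and set
\[
\delta(\cH):=(q+1)\,t^2\nu(\cH)^2/|\cH|.
\]
By Proposition \ref{prop:ordern}, the set $\mathcal A$ of members of $\cH$ that meet $M$ nontrivially has size at most $t\nu(\cH)$. The average of $|\mathcal A\cap\mathcal A^g|$ over $g\in G$ is $|\mathcal A|^2/|\cH|$. Therefore
\begin{equation}\label{eq:prob}
\frac{|\{g\in G\mid\text{some member of $\cH$ links $M$ and $M^g$}\}|}{|G|}\le\frac{\delta(\cH)}{q+1}.
\end{equation}
The reducible maximal subgroups form the classes $\cP_k$ and $\cN_k$ of stabilisers of totally singular and non-degenerate $k$-spaces, for $1\le k\le(n-1)/2$.

\begin{prop}\label{prop:count}
Suppose that $n\ge5$ and $q\not\equiv0,1\pmod n$. Then $\delta(\cN_1)=q+q^{1-n}$. If $n\ge7$ or $m=n$, then the sum of $\delta(\cH)$ over all other classes is at most $5/6$. If $n=5$ and $m=1$, then the sum over the irreducible classes is bounded by an absolute constant.
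\end{prop}

\begin{proof}
The $\langle\sigma\rangle$-module $V$ is a sum of pairwise non-isomorphic irreducible summands. If $m=n$, then these are $n$ mutually orthogonal non-degenerate points. If $m=1$, then they are the non-degenerate point $\langle1\rangle$ and $(n-1)/e$ subspaces of dimension $e$, where $e\ge2$ is the order of $q^2$ modulo $n$. Note that $n-1\le q^e$. In both cases, $\nu(\cP_1)=0$ and $\nu(\cN_1)=m$. Since $|\cN_1|=q^{n-1}mt$, the first claim follows.

We will use the bounds $q^{j^2}\le|\mathrm{GU}_j(q)|\le(1+q^{-1})q^{j^2}$ and
\[
|\cN_k|\ge(1+q^{-1})^{-2}q^{2k(n-k)},\qquad|\cP_k|\ge q^{k(2n-3k)}.
\]
Let $\Sigma_1$ be the sum of $\delta(\cH)$ over the reducible classes with $k\ge2$, and $\Sigma_2$ the sum over the irreducible classes. When $n\ge7$ or $m=n$, we will show that $\Sigma_1\le1/3$ and $\Sigma_2\le1/2$, except for $(n,q)=(7,2)$, where $\Sigma_1\le2/3$ and $\Sigma_2\le1/30$.

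\medskip\noindent(i) \emph{$\Sigma_1$ for $m=n$.} Here $q\ge n-1\ge4$, $\nu(\cP_k)=0$ and $\nu(\cN_k)=\binom nk\le nq^{k-1}/k!$. Hence
\[
\delta(\cN_k)\le2(q+1)q^{-2(k-1)(n-k-2)}/k!^2\le2(q+1)q^{-2}/k!^2,
\]
and $\Sigma_1<1/5$.

\medskip\noindent(ii) \emph{$\Sigma_1$ for $m=1$ and $n\ge11$.} For $k\ge2$, there are at most $q^k/2$ invariant $k$-spaces: there are none if $k<e$, and at most $((n-1)/e)^{\lfloor k/e\rfloor}$ otherwise. Also, $t\le q^{n-1}$, and both $|\cP_k|$ and $|\cN_k|$ are at least $q^{k(2n-3k)}$. The expression $2n-2+2k-k(2n-3k)$ is convex in $k$, and is at most $6-n$ for $k=2$ and $k=(n-1)/2$. Thus $\Sigma_1\le(n-3)(q+1)q^{6-n}/4\le3/16$.

\medskip\noindent(iii) \emph{$\Sigma_1$ for $m=1$ and $n=7$.} Now $e=3$, so there are two invariant $3$-spaces and no invariant $2$-space. As $|\cN_3|>|\cP_3|=(q^7+1)(q^5+1)(q^3+1)$, we obtain $\Sigma_1\le4(q+1)t^2/|\cP_3|<4/(q(q+1))$.

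\medskip
We turn to $\Sigma_2$. Let $C:=C_G(\sigma)$. If $m=n$, then $|C|=(q+1)^{n-1}\le\exp(1)\,q^{n-1}$. If $m=1$, then $|C|$ is either $(q^{2e}-1)^{(n-1)/2e}$, or $(q^e+1)^{(n-1)/e}$ with $e$ odd. So in this case $|C|\le\exp(1/3)\,q^{n-1}$. Set $\kappa:=(q^n+1)^2|C|^2q^{-n^2}$. Then
\[
\kappa\le8q^{4n-2-n^2},\quad\text{and}\quad\kappa\le2q^{4n-2-n^2}\ \text{ if }m=1.
\]
For $H\in\cH$ we have $\nu(\cH)=|C|\,|\sigma^G\cap H|/|H|$. The $\PGU_n(q)$-conjugates of $H$ form at most $m$ classes in $G$, and $|G|\ge q^{n^2}/(m(q+1))$. Hence these classes contribute to $\Sigma_2$ a total of at most
\begin{equation}\label{eq:irr}
\kappa\,|\sigma^G\cap H|^2/|H|\le\kappa|H|.
\end{equation}
By Aschbacher's theorem (see \cite[Table 3.5.B]{kl}), up to conjugacy in $\PGU_n(q)$, the group $H$ is one of the following:
\begin{enumerate}[label=(\alph*)]
\item the imprimitive group of order $(q+1)^{n-1}n!/m$, with quotient $S_n$;
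\item $M$, of order $nt\le nq^{n-1}$;
\item $\mathrm{SO}_n(q)$, with $q$ odd, of order less than $q^{n(n-1)/2}$;
\item a subfield subgroup over $\F_{q_0}$, with $q=q_0^k$ and $k$ an odd prime, of order at most $q^{(n^2-1)/k}$;
\item $n^2{:}\mathrm{Sp}_2(n)$, with $m=n$;
\item an almost simple group in Aschbacher's class $\mathcal S$.
\end{enumerate}
By \cite[Tables 8.21, 8.38 and 8.73]{bhrd}, the groups in (f) are $\mathrm L_2(11)$ and $\U_4(2)$ for $n=5$ (with $q$ prime), $\U_3(3)$ for $n=7$, and $\mathrm L_2(23)$ and $\U_5(2)$ for $n=11$. Each gives at most one $\PGU_n(q)$-class. For every $n$, the groups in (f) have order less than $q^{6n}$ \cite[Theorem 4.1]{liebeck}. (The exceptions in that theorem are alternating and symmetric groups on modules defined over the prime field, so they do not lie in $\mathcal S$ here.)

\medskip\noindent(iv) \emph{$\Sigma_2$ for $n\ge11$.} In each case $|H|\le q^{n(n-1)/2}$. H\"as\"a \cite[Theorem 1.1]{hasa} proved that $G$ has fewer than $2n^{5.2}+n\log_2\log_2q^2$ classes of maximal subgroups. So \eqref{eq:irr} gives
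\[
\Sigma_2\le8(2n^{5.2}+nq)\,q^{-(n^2-7n+4)/2}<1/4.
\]

\medskip\noindent(v) \emph{$\Sigma_2$ for $n=7$.} Here $\kappa\le2q^{-23}$ if $m=1$, while $\kappa\le8q^{-23}$ and $q\ge13$ if $m=7$. In (a), if $m=1$, then each element of order $7$ maps to a $7$-cycle, and so $|\sigma^G\cap H|\le|H|/7$. It follows from \eqref{eq:irr} that (a) contributes less than $1/50$, for either value of $m$. Type (c) contributes at most $2/9$, and does not occur for $q=2$. The remaining types together contribute less than $1/100$.

\medskip\noindent(vi) \emph{$\Sigma_2$ for $n=5$.} We have $\kappa<6q^{-7}$ if $q=4$, and $\kappa<\frac52q^{-7}$ otherwise. The groups in (a) and (e) have a quotient $S_5$ or $\mathrm{Sp}_2(5)$, so $|\sigma^G\cap H|\le\frac5{24}|H|$. If $q=4$, then only (a), (b) and (e) occur, and they contribute at most $0.24$, $0.10$ and $0.05$.

Suppose that $q\ne4$. In (c), and in (d) with $k=3$ (where $H\cong\U_5(q_0)$), the elements of $\sigma^G\cap H$ are regular semisimple with characteristic polynomial $X^5-1$. They form a single $H$-class, with centraliser of order at least $q^2$ and $q_0^4-1$, respectively. These types therefore contribute at most $5/(2q)$ and $\frac52q_0^3/(q_0^4-1)^2$. The groups in (d) with $k\ge5$ contribute at most $\frac52q^{-11/5}\log_2q$ in total. Using \eqref{eq:irr} for the other types, we see that $\Sigma_2$ is bounded. If $m=5$, then $q\ge9$, $q_0\ge4$ in (d), and $q\ge19$ in (f). Thus (c) contributes less than $0.28$, and the other types less than $0.02$ in total.
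\end{proof}

If $n=5$ and $m=1$, then $\delta(\cP_2)/(q+1)$ is close to $4$, and so \eqref{eq:prob} gives no information. We deal with the reducible subgroups in this case by a degeneration argument.

\begin{prop}\label{prop:five}
There is a constant $c>0$ with the following property. If $n=5$, $q\equiv\pm2\pmod5$ and $q$ is sufficiently large, then the proportion of $g\in G$ for which no reducible subgroup links $M$ and $M^g$ is at least $c$.
\end{prop}

\begin{proof}
Here $G=\SU_5(q)$. By a \emph{line} we mean a totally singular $2$-space. The nonzero $\sigma$-invariant subspaces of dimension at most $2$ are $U_0:=\langle1\rangle$ and two lines $U_1$ and $U_2$. Let $\cO_0:=\{\tau U_0\mid\tau\in T\}$ and $\cO:=\{\tau U_1,\tau U_2\mid\tau\in T\}$. Note that $\cO_0$ consists of the $t$ points spanned by elements of $\hat T$.

\medskip\noindent(i) \emph{There is a line $L$ such that $L^\perp$ contains no member of $\cO_0$, and some point of $L$ lies on no member of $\cO$.}

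A nontrivial additive character of $V$ summed over $\hat T$ is, up to sign, a Kloosterman sum over $\F_{q^5}$, and so has absolute value at most $2q^{5/2}$ \cite{weil}. Hence any $j$ independent affine $\F_{q^2}$-linear equations have $q^{5-2j}+O(q^{5/2})$ solutions in $\hat T$.

For a line $L$, let $N(L)$ be the number of members of $\cO_0$ in $L^\perp$. Taking $j=2$ gives $N(L)=O(q^{3/2})$. As $L^\perp$ contains $q^4$ of the $q^4t$ non-degenerate points, the average of $N(L)$ is exactly $1$. Next, fix a representative $\tau\in\hat T$ of a member of $\cO_0$. There are $q^3+O(q^{5/2})$ elements $\tau'\ne\tau$ of $\hat T$ with $(\tau',\tau)=(\tau,\tau)$, and they span distinct points. For each of them, $\tau-\tau'$ is a singular vector of $\tau^\perp$. It lies on $q+1$ lines $L\subseteq\tau^\perp$, and these satisfy $\tau,\tau'\in L^\perp$. Thus $\sum_LN(L)(N(L)-1)\gg q^8$. Since the average is $1$, the number of lines with $N(L)=0$ is
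\[
\sum_{N(L)\ge1}(N(L)-1)\ \ge\ \frac{\sum_LN(L)(N(L)-1)}{\max_LN(L)}\ \gg\ q^{13/2}.
\]

On the other hand, the singular points and lines form a generalised quadrangle, in which any two disjoint lines have $q^2+1$ transversals. Suppose that $L\notin\cO$ and that every point of $L$ lies on a member of $\cO$. Then $L$ is a transversal to at least $q^2(q^2+1)$ ordered pairs of disjoint members of $\cO$. So there are at most $|\cO|^2/q^2\le4q^6$ such lines. As $|\cO|\le 2q^4$, this proves (i) for large $q$.

\medskip\noindent(ii) \emph{Reduction to the generic element.}

Let $\mathbf G$ and $\mathbf T$ be the algebraic groups over $\F_q$ whose groups of rational points are $G$ and $T$. Let $Z$ be the disjoint union of the five varieties
\[
\{(g,\tau,\tau')\in\mathbf G\times\mathbf T\times\mathbf T\mid g\tau U=\tau'U'\},
\]
where $U=U'=U_0$ or $U,U'\in\{U_1,U_2\}$. By Proposition \ref{prop:ordern}, if a reducible subgroup links $M$ and $M^g$, then the fibre of $Z\to\mathbf G$ over $g$ has an $\F_q$-point. The stabiliser of each $U_i$ has dimension $16$. So $\dim Z=24=\dim\mathbf G$, and the generic fibre is finite.

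The number of variables, and the number and degrees of the defining equations, are bounded independently of $q$. Hence the finite fibres have at most $D$ points, for an absolute constant $D$, and only $O(q^{23})$ elements of $G$ have infinite fibres. Let $\Gamma$ be the set of permutations of the geometric generic fibre induced by those automorphisms of $\overline{\F_q(\mathbf G)}$ over $\F_q(\mathbf G)$ that act on $\overline{\F}_q$ as $\alpha\mapsto\alpha^q$.

We use the Chebotarev density theorem in the following form: the proportion of $g\in G$ whose fibre has no $\F_q$-point is within $O(q^{-1/2})$ of the proportion of derangements in $\Gamma$. To see that the implied constant is absolute, apply the Lang--Weil estimate \cite{langweil} to the first $D$ fibre powers of $Z$ over the locus of finite fibres. This matches the first $D$ moments of the number of rational points with those of the number of fixed points, up to $O(q^{-1/2})$. As $|\Gamma|\le D!$, it now suffices to find one derangement in $\Gamma$.

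\medskip\noindent(iii) \emph{Construction of a derangement.}

Choose a basis $e_1,\dots,e_5$ of $V$ in which the Gram matrix is the anti-diagonal permutation matrix, such that $L=\langle e_1,e_2\rangle$ is as in (i) and $e_1$ lies on no member of $\cO$. Choose $h\in G$ with $he_5\in\langle e_1\rangle$. Let
\[
\lambda:=\mathrm{diag}(s^2,s,1,s^{-1},s^{-2})\in\mathbf G(\F_q((s))),\qquad g:=h\lambda h_1,
\]
where $h_1\in\mathbf G(\F_q[[s]])$ is congruent to $1$ modulo $s$. These elements $h_1$ form an open set in the $s$-adic topology, and each proper closed $\F_q$-subvariety of $\mathbf G$ is nowhere dense. By Baire's theorem, we may therefore take $g$ to be a generic point of $\mathbf G$ over $\F_q$.

Let $\varphi$ be an automorphism of the algebraic closure of $\F_q((s))$ that fixes $\F_q((s))$ and acts on $\overline{\F}_q$ as $\alpha\mapsto\alpha^q$. It induces an element of $\Gamma$. Its fixed field $K$ is a valued field with residue field $\F_q$.

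Suppose that $\varphi$ fixes a point of the fibre over $g$, so that $g\tau U=\tau'U'$ with $\tau,\tau'\in\mathbf T(K)$. The field $V\otimes_{\F_q}K$ is unramified over $K$, and $\tau\bar\tau=\tau'\bar\tau'=1$. Hence $\tau$ and $\tau'$ are units, and they reduce to elements of $T$. Put $W:=h_1\tau U$ and $W':=\lambda W=h^{-1}\tau'U'$.

If $U=U_0$, then $W$ reduces to a member of $\cO_0$, which does not lie in $L^\perp=\langle e_1,e_2,e_3\rangle$. So $W$ is spanned by an integral vector whose fourth or fifth coordinate is a unit. It follows that $W'$ reduces to a point of $\langle e_4,e_5\rangle$. This is impossible, since the reduction of $W'$ is non-degenerate.

Otherwise $W$ reduces to a member of $\cO$. This line does not contain $e_1$, and so does not lie in $e_1^\perp$. Hence $W$ contains an integral vector $v$ whose fifth coordinate is a unit, and $s^2\lambda v\in W'$ reduces to a nonzero multiple of $e_5$. Thus the reduction of $\tau'U'$ is a member of $\cO$ that contains $e_1$, again a contradiction. Therefore $\varphi$ induces a derangement.
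\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound $\diam(\ig)\le5$ is the unitary case of \cite[Theorem 1.1]{freedman}.

Suppose first that $t$ is not a power of $2n+1$. By Proposition \ref{prop:arith}, this always holds in parts (i) and (iii). We claim that there is a $g\in G$ such that no subgroup links $M$ and $M^g$. It suffices to consider maximal subgroups. In parts (i) and (ii), the proportion of unsuitable $g$ is at most
\[
\frac{q+q^{1-n}+5/6}{q+1}<1,
\]
by \eqref{eq:prob} and Proposition \ref{prop:count}. In part (iii), the irreducible subgroups exclude a proportion $O(1/q)$, and so the claim follows from Proposition \ref{prop:five}.

Let $R$ be as in Proposition \ref{prop:unique}. Every neighbour of $R$ lies in $M$, and every neighbour of $R^g$ lies in $M^g$. If $d(R,R^g)\le3$, then $M$ links $M$ and $M^g$. If $d(R,R^g)=4$, then the middle vertex of a shortest path links them. Hence $d(R,R^g)=5$.

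Suppose finally that $t$ is a power of the prime $r=2n+1$. The group $\mathrm L_2(r)$ has a complex conjugate pair of irreducible characters of degree $n$. They remain irreducible modulo $p$, as they do so on the subgroup $r{:}n$. Since $q$ is a non-square modulo $r$, the $q$th power map interchanges them. Hence $\mathrm L_2(r)$ embeds in $G$. Each subgroup of $G$ of prime order is either reducible or conjugate into $T$, and so lies in a proper subgroup of even order. Any two such subgroups of even order are linked by a subgroup generated by two involutions, as in \cite{herzog}. Therefore $\diam(\ig)\le4$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

We keep the above notation, now with $n=3$. Fix $g\in\SU_3(q)$ with $M':=M^g\ne M$. The field $E:=\F_{q^3}$ acts on $V$ by self-adjoint operators. So does $E':=gEg^{-1}$, and $E\cap E'=\F_q$.

\begin{prop}\label{prop:threeA}
If $q\not\equiv2\pmod3$, then some subgroup links $M$ and $M'$.
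\end{prop}

\begin{proof}
Here $G=\SU_3(q)$. Choose $a\in E\setminus\F_q$ with $a^q=a+1$ if $3\mid q$, and with $a^q/a$ of order $3$ otherwise. Let $a':=gag^{-1}$, and let $W$ be the three-dimensional $\F_q$-space spanned by $1$, $a$ and $a'$.

Suppose that $v\ne0$ and $(v,v)=(av,v)=0$. Then $\mu:=v\bar v\in E$ is orthogonal to $1$ and $a$ under the trace form of $E$. So $\mu\in\F_q$ if $3\mid q$, and $\mu\in\F_qa$ otherwise. In either case, $\sigma(\mu)=c\mu$ with $c\in\F_q$ and $c^3=1$. It follows that $\tau:=c^2v/\sigma(v)$ lies in $T$, and $\tau\sigma\in M$ fixes $\langle v\rangle$. The same argument applies to $a'$ and $M'$. Thus a point stabiliser links $M$ and $M'$, provided that the number $N$ of points $\langle v\rangle$ with $(hv,v)=0$ for all $h\in W$ is positive.

Let $n_j$ be the number of one-dimensional subspaces of $W$ spanned by an operator of rank $j$, and let $\psi$ be a nontrivial additive character of $\F_q$. If $h$ has rank $j$, then $\sum_{v\in V}\psi((hv,v))=(-1)^jq^{6-j}$. Averaging over $h\in W$ gives
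\[
1+(q^2-1)N=q^3+(q-1)(-q^2n_1+qn_2-n_3).
\]
As $n_1+n_2+n_3=q^2+q+1$, we obtain $N=n_2-(q-1)n_1$. It remains to treat the cases $n_1=n_2=0$ and $n_1>0$.

If $n_1=n_2=0$, then the plane cubic $\det(\alpha+\beta a+\gamma a')=0$ has no $\F_q$-point. An absolutely irreducible cubic has such a point, as does a rational line. So the cubic is a union of three conjugate lines. That is, the determinant is the norm from $E$ of $\alpha+\beta b+\gamma b'$, for some $b,b'\in E$. Both $b$ and $b'$ are Galois conjugates of $a$, and so they lie in the span of $1$ and $a$. Hence $1$, $b$ and $b'$ are linearly dependent, which gives an $\F_q$-point, a contradiction.

Suppose now that $n_1>0$. Then some $h=b-b'$ has rank $1$, with $b\in E$ and $b'\in E'\setminus\F_q$. Write $hv=c(v,u)u$, with $c\in\F_q$ and $u\in V$. The form takes values in $\F_q$ on $V_0:=Eu$. So $V_0$ is invariant under $h$, and hence under $b'$. Therefore $V_0=E'u$.

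As $|E^\times:\F_q^\times|$ is odd, $u\bar u$ is the product of an element of $\F_q$ and a square in $E$. Thus $V_0=z\tau E$ for some $z\in\F_{q^2}$ and $\tau\in\hat T$, and $\tau\sigma\tau^{-1}\in M$ stabilises $V_0$. By symmetry, so does a non-identity element of $M'$. The stabiliser of $V_0$ in $G$ embeds in $\mathrm{GL}_3(q)$, so its order is prime to $t$. It is therefore proper, and links $M$ and $M'$.
\end{proof}

\begin{prop}\label{prop:threeB}
If $q\equiv2\pmod3$ and $q$ is larger than some absolute constant, then some subgroup links $M$ and $M'$.
\end{prop}

\begin{proof}
Let $\Bbbk:=\overline{\F}_q$, and extend scalars from $\F_{q^2}$ to $\Bbbk$. The adjoint map extends to an anti-automorphism $*$ of $\mathrm{End}(V\otimes\Bbbk)$ that raises scalars to the $q$th power. Then $\SU_3(q)$ is the group of fixed points of $F\colon x\mapsto(x^*)^{-1}$ on $\mathrm{SL}_3(\Bbbk)$.

All indices below are taken modulo $3$. Number the primitive idempotents $P_a$ of $E\otimes_{\F_q}\Bbbk$ so that $P_a^*=\sigma P_a\sigma^{-1}=P_{a+1}$. Choose a basis with $e_a\in\mathrm{im}\,P_a$ and $\sigma e_a=e_{a+1}$. Put $P'_a:=gP_ag^{-1}$ and $e'_a:=ge_a$, and let $(g_{ab})$ and $(h_{ab})$ be the matrices of $g$ and $g^{-1}$ in the basis $(e_a)$. Computing cofactors shows that
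\begin{equation}\label{eq:mono}
\text{if a $3\times3$ matrix and its inverse have zero diagonal, then it is monomial.}
\end{equation}
If some $g_{ab}$ or $h_{ba}$ is zero, then repeatedly applying $*$ to $P_aP_b'$ or $P_b'P_a$ shows that $g_{a+i,b+i}=h_{b+i,a+i}=0$ for all $i$. By \eqref{eq:mono}, $g$ is then monomial, contrary to $M'\ne M$. So all $g_{ab}$ and $h_{ab}$ are nonzero. In particular, only scalars are diagonal in both bases.

Let $X$ be the set of maps $x\colon e_a\mapsto x_ae_{a+1}$ with $x_1x_2x_3=1$. Let $Y:=gXg^{-1}$, with corresponding coordinates $y_b$. Consider the $F$-stable variety
\[
S:=\{(x,y)\in X\times Y\mid\tr(xy)=\tr((xy)^{-1})=0\}.
\]
If $(x,y)\in S$ is fixed by $F$, then $x$ and $y$ give non-identity elements of $M$ and $M'$, and $x^3=y^3=(xy)^3=1$. The $(3,3,3)$ triangle group is soluble, and so $\langle x,y\rangle$ gives a subgroup that links $M$ and $M'$.

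The equations of $S$ are $\sum_ax_au_a=\sum_ax_a^{-1}v_a=0$, where
\[
u_a:=\sum_bg_{a,b+1}h_{b,a+1}\,y_b,\qquad v_a:=\sum_bg_{a+1,b}h_{b+1,a}\,y_b^{-1}.
\]
Let $A_a:=u_av_a=\tr(P_ayP_{a+1}y^{-1})$ and $\xi:=x_1u_1/(x_2u_2)$. Where $A_1A_2A_3\ne0$, these equations become
\begin{equation}\label{eq:quad}
A_2\xi^2+(A_1+A_2-A_3)\xi+A_1=0,\qquad x_2^3=\frac{-u_1u_3}{\xi(1+\xi)u_2^2}.
\end{equation}

\medskip\noindent(i) \emph{Suppose that $\{x\}\times Y\subseteq S$ for some $x\in X$.} Then $xg\sigma g^{-1}$ and its inverse have zero diagonal in the basis $(e'_b)$. By \eqref{eq:mono}, $x$ induces an even permutation of the $P_b'$. Now $F(x)$ permutes the $P_a$ and the $P'_b$ in the same way as $x$, so $x^{-1}F(x)$ is scalar. Hence $x$ defines an element $z\in\PGU_3(q)$ of order $3$ that normalises both $T$ and $T^g$.

The image of $\hat T$ in $\PGU_3(q)$ is $T\times\langle w\rangle$, where $w\notin G$ has order $3$, and this image does not contain $z$. The element $z$ centralises both $w$ and $w^g$. Choose $i$ and $j$ such that $zw^i$ and $z(w^g)^j$ lie in $G$. The first is a non-identity element of $C_M(z)$. The second lies in $C_{M'}(z)$, and if it is trivial, then $z$ centralises $T^g$. Thus $C_G(z)$ links $M$ and $M'$.

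\medskip\noindent(ii) \emph{Suppose that there is no such $x$.} We will show that the generic fibre of $S\to Y$ is irreducible.

Applying $*$ shows that $u_a(y)^q$ and $v_a(y)^q$ are constant multiples of $v_{a+1}(F(y))$ and $u_{a+1}(F(y))$, respectively. So if two of the $u_a$ or two of the $v_a$ are proportional, then the $u_a$ are all proportional, and so are the $v_a$. A solution of \eqref{eq:quad} for one general $y$ then gives an $x$ as in (i), which we have excluded.

Now $\Bbbk[Y]$ is a Laurent polynomial ring in two variables. The Newton polygon of each $u_a$ is a fixed triangle $\Pi$ with primitive edges, and that of each $v_a$ is $-\Pi$. Hence the $u_a$ and $v_a$ are six pairwise non-associate primes of $\Bbbk[Y]$.

Suppose that the quadratic in \eqref{eq:quad} has a root in $\Bbbk(Y)$. By Gauss's lemma, each root is a divisor of $A_1$ divided by a divisor of $A_2$. The $A_a$ have the same Newton polygon, so each root has value $0$ under every monomial valuation. Each root is therefore a constant multiple of $1$, $u_1/u_2$, $v_1/v_2$ or $A_1/A_2$. As their product is $A_1/A_2$, one root is $cu_1/u_2$ or $c$, for some $c\in\Bbbk^\times$.

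If $cu_1/u_2$ is a root, then $(cu_1+u_2)(c^{-1}v_1+v_2)=u_3v_3$. Comparing Newton polygons gives $cu_1+u_2=c'u_3$ and $c^{-1}v_1+v_2=v_3/c'$ for a constant $c'$. Then $(x_1:x_2:x_3)=(c:1:-c')$ gives an $x$ as in (i), a contradiction.

If $c$ is a root, then $\sum_aA_a/\alpha_a=0$, where $\alpha:=(c,1,-1-c)$ has nonzero entries with sum $0$. The $A_a$ are pairwise non-proportional, so this relation is unique up to a scalar. Since $A_a(y)^q=A_{a+1}(F(y))$, the vector $(\alpha_{a-1}^q)_a$ is proportional to $\alpha$. Let $p_a^{ij}:=h_{ia}g_{aj}$ be the $(i,j)$ entry of $P_a$ in the basis $(e_b')$, so that $\sum_ap_a^{ij}=0$ for $i\ne j$. The coefficient of $y_1/y_2$ in the relation gives
\[
\sum_a\alpha_a^{-1}\,p_a^{32}\,p_{a+1}^{12}=0.
\]
On the plane of vectors with sum $0$, the bilinear form $\sum_a\alpha_a^{-1}p_ap'_a$ has rank $1$ and radical $\langle\alpha\rangle$. So for some $i\ne j$, the vector $(p_a^{ij})_a$ is proportional to a cyclic shift $\alpha'$ of $\alpha$. The two-dimensional space $\mathfrak a:=\{\sum_a\gamma_aP_a\mid\sum_a\gamma_a\alpha_a'=0\}$ is then $*$-invariant and satisfies $P_i'\mathfrak aP_j'=0$. The map $(i,j)\mapsto(j+1,i+1)$ is transitive on ordered pairs of distinct indices. Hence $\mathfrak a$ is diagonal in both bases, a contradiction.

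The quadratic is therefore irreducible. Consider the valuation of $\Bbbk(Y)$ at the prime $u_3$. Both roots $\xi$ are units, and the two values of $1+\xi$ are integral with product $A_3/A_2$. So the valuation extends to $\Bbbk(Y)(\xi)$ in such a way that $1+\xi$ has value $0$ or $1/2$. The right-hand side of the second equation in \eqref{eq:quad} then has value $1$ or $1/2$. As the value group lies in $\frac12\mathbb Z$, this element is not a cube, and the generic fibre is irreducible.

Thus exactly one irreducible component of $S$ dominates $Y$. It is an $F$-stable surface of bounded degree, and so it has an $F$-fixed point for large $q$, by the Lang--Weil estimate \cite{langweil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $S_1$ and $S_2$ be vertices of $\ig$. A subgroup of $G$ of prime order either fixes a point or is conjugate into $T$. So each $S_i$ intersects nontrivially a subgroup $M_i$ that is a point stabiliser or a conjugate of $M$.

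Any two point stabilisers intersect nontrivially. This is \cite[Proposition 2.1]{freedman} if one of the points is non-degenerate, and two singular points are fixed by a cyclic group of order $(q^2-1)/m>1$. Also, $\sigma$ fixes a point. Hence if $M_1$ or $M_2$ is a point stabiliser, then some point stabiliser links them. If both are conjugates of $M$, then they are equal, or are linked by Proposition \ref{prop:threeA} or \ref{prop:threeB}. In each case there is a subgroup $H$ with $S_1\sim M_1\sim H\sim M_2\sim S_2$, where repeated vertices are allowed. Therefore $d(S_1,S_2)\le4$.
\end{proof}

\end{document}
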